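# A short proof of the vanishing-viscosity limit for a nonstandard Cahn–Hilliard system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colli, Gilardi, Podio-Guidugli and Sprekels proved that solutions of
$$(\varepsilon+2\rho)\partial_t\mu+\mu\,\partial_t\rho=\Delta\mu,\qquad \delta\,\partial_t\rho-\Delta\rho+f'(\rho)=\mu$$
converge, along a subsequence $\varepsilon\to0$, to a weak solution of the system with $\varepsilon=0$. The difficulty is the product $\mu_\varepsilon\partial_t\rho_\varepsilon$ of two weakly convergent sequences. We remove this product by multiplying the first equation by $\sqrt{2\rho/(\varepsilon+2\rho_\varepsilon)}$, where $\rho$ is the limit of $\rho_\varepsilon$. Weak convergence of $\mu_\varepsilon$ then suffices, and strong convergence follows as a by-product. We also shorten the proof that the $\omega$-limit set consists of steady states.

## 1. The theorems

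Let $\Omega\subset\mathbb R^3$ be a bounded, connected, smooth open set, and fix $\delta>0$. Put
$$H=L^2(\Omega),\quad V=H^1(\Omega),\quad W=\{w\in H^2(\Omega):\partial_\nu w=0\},\quad Q_T=\Omega\times(0,T).$$
We write $\|\cdot\|$ for the norm of $H$ and identify $H$ with a subspace of $V^*$.

The hypotheses are those of [1]. The potential is $f=f_1+f_2$ on $(0,1)$, where $f_1$ is $C^1$ and convex, $f_2$ is $C^2$ with $f_2''$ bounded, and $\beta:=f_1'$ satisfies
$$\beta(0^+)=-\infty,\qquad \beta(1^-)=+\infty.$$
The initial data satisfy
$$\mu_0\in V,\quad \mu_0\ge0,\qquad \rho_0\in W,\quad 0<\rho_0<1,\quad f'(\rho_0)\in H,\quad \inf\rho_0>0.$$
In particular, $f_2$ and $f_2'$ are bounded. By convexity, $f_1$ is bounded below and $f_1(\rho_0)\le f_1(\frac12)+\beta(\rho_0)(\rho_0-\frac12)$, so $f_1(\rho_0)\in L^1(\Omega)$.

An *$\varepsilon$-solution* is a pair $(\mu_\varepsilon,\rho_\varepsilon)$ with initial value $(\mu_0,\rho_0)$ such that, for every $T>0$,
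$$\mu_\varepsilon,\rho_\varepsilon\in H^1(0,T;H)\cap L^2(0,T;W),\qquad f'(\rho_\varepsilon)\in L^2(Q_T),$$
and such that, almost everywhere, $\mu_\varepsilon\ge0$, $0<\rho_\varepsilon<1$, and
$$(\varepsilon+2\rho_\varepsilon)\partial_t\mu_\varepsilon+\mu_\varepsilon\partial_t\rho_\varepsilon=\Delta\mu_\varepsilon,\tag{1}$$
$$\delta\,\partial_t\rho_\varepsilon-\Delta\rho_\varepsilon+f'(\rho_\varepsilon)=\mu_\varepsilon.\tag{2}$$
This class contains the solutions considered in [1], which are required to be somewhat more regular. Their existence is proved in [2] on bounded time intervals and in [1] on $[0,\infty)$. As in [1], the main theorem concerns an arbitrary given family of solutions.

**Theorem 1 (convergence).** *Let $(\mu_\varepsilon,\rho_\varepsilon)_{\varepsilon\in(0,1)}$ be a family of $\varepsilon$-solutions. Every sequence $\varepsilon\searrow0$ has a subsequence for which there is a pair $(\mu,\rho)$ with the following properties for every $T>0$.*

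*(a) Regularity. We have $\mu\ge0$ and $0<\inf\rho\le\rho<1$ a.e., and*
$$\mu\in L^\infty(0,T;H)\cap L^2(0,T;V),\qquad \rho\in H^1(0,T;H)\cap L^\infty(0,T;V)\cap L^2(0,T;W),$$
$$f'(\rho)\in L^2(Q_T),\qquad \mu\rho\in W^{1,4/3}(0,T;V^*).$$

*(b) Limit problem. We have $(\mu\rho)(0)=\mu_0\rho_0$, $\rho(0)=\rho_0$, and*
$$2\langle\partial_t(\mu\rho),v\rangle+\int_\Omega\nabla\mu\cdot\nabla v=\int_\Omega\mu\,\partial_t\rho\,v\quad\text{for all }v\in V,\text{ a.e. in }(0,T),\tag{3}$$
$$\delta\,\partial_t\rho-\Delta\rho+f'(\rho)=\mu\quad\text{a.e. in }Q_T.\tag{4}$$

*(c) Convergence. The functions $\mu_\varepsilon$, $\rho_\varepsilon$, $f'(\rho_\varepsilon)$ converge weakly star to $\mu$, $\rho$, $f'(\rho)$ in the respective spaces of (a). Moreover,*

- *$\rho_\varepsilon\to\rho$ strongly in $L^2(0,T;V)$ and in $C([0,T];L^p(\Omega))$ for all $p<\infty$;*
- *$\mu_\varepsilon(t)\rightharpoonup\mu(t)$ in $H$ for every $t\ge0$, and $\mu_\varepsilon\to\mu$ strongly in $L^2(Q_T)$.*

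We also prove the companion result of [1].

**Theorem 2 (long-time behavior).** *The map $(\mu,\rho):[0,\infty)\to H\times V$ of Theorem 1 is bounded, $\mu$ is weakly continuous, and $\rho$ is strongly continuous. The set of weak limit points of $(\mu(t),\rho(t))$ in $H\times V$ as $t\to\infty$ is nonempty. Each such point $(\mu_\omega,\rho_\omega)$ is a steady state: $\mu_\omega$ is a nonnegative constant, and*
$$\rho_\omega\in W,\qquad 0<\rho_\omega<1,\qquad f'(\rho_\omega)\in H,\qquad -\Delta\rho_\omega+f'(\rho_\omega)=\mu_\omega\quad\text{a.e. in }\Omega.$$

## 2. Previous work and what is new

Both theorems are due to Colli, Gilardi, Podio-Guidugli and Sprekels [1]. They pass to the limit in $\mu_\varepsilon\partial_t\rho_\varepsilon$ by first proving strong convergence of $\mu_\varepsilon$. After the basic estimates and the limit in (2), their argument has four stages.

1. Introduce $u_\varepsilon=(\varepsilon+2\rho_\varepsilon)\mu_\varepsilon$ and bound $\partial_tu_\varepsilon$ in $L^{5/4}(0,T;V^*)$, using the parabolic embedding into $L^{10/3}(Q_T)$.
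2. Bound $u_\varepsilon$ in $L^2(0,T;W^{1,3/2}(\Omega))$.
3. Apply the Aubin–Lions lemma to $u_\varepsilon$.
4. Transfer the strong convergence from $u_\varepsilon$ to $\mu_\varepsilon$ in a separate lemma.

Colli, Gilardi, Krejčí and Sprekels [3] use the same auxiliary variable and the same kind of bounds for a different singular limit. The exponent $4/3$ in place of $5/4$ already appears there. Colli, Gilardi and Sprekels [4] let $\varepsilon\to0$ in a variant with dynamic boundary conditions and a concave coupling function $g$, and obtain a unique strong solution. Their hypothesis $g'(1)<0$ keeps $\rho$ away from $1$ and excludes the present case $g(\rho)=\rho$. The argument of [1] is the simplest earlier proof of Theorem 1 that I know.

**What is new.** We replace stages 1–4 by a single application of the product rule, identity (9) below. In that identity $\partial_t\rho_\varepsilon$ has been exchanged for the fixed function $\partial_t\rho$. Every term is then linear in $\mu_\varepsilon$, with strongly convergent coefficients. No estimate of a time derivative of $\mu_\varepsilon$ or $u_\varepsilon$ is needed. The only strong compactness theorem we use is Rellich's.

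For Theorem 2, the proof in [1] repeats the compactness argument for time-shifted trajectories. We only evaluate (4) at well-chosen times.

**Credit.** The lower bound and the energy estimates below are essentially those of [1], and we prove them again. The square-root form of (1) is known; it appears for instance in [5]. Correcting a test function by an $\varepsilon$-dependent factor is in the spirit of Tartar's method in homogenization [7]. The step I have not seen elsewhere is to combine the square root for $\rho_\varepsilon$ with the square root for its limit.

## 3. Standard tools

We use the Rellich theorem, the Poincaré inequality, the embedding $V\subset L^6(\Omega)$, and the elliptic estimate $\|w\|_W\le C(\|w\|+\|\Delta w\|)$ for $w\in W$. In this section $D$ is $\Omega$ or $Q_T$, and
$$Aw=-\Delta w+\beta(w),\qquad E(w)=\int_\Omega\Big(\tfrac12|\nabla w|^2+f_1(w)\Big),$$
with $f_1$ extended to $[0,1]$ by its limits.

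**Chain rule** (see [6, Lemme 3.3]). A function $w\in H^1(0,T;H)\cap L^2(0,T;W)$ belongs to $C([0,T];V)$. If also $0<w<1$ a.e. and $\beta(w)\in L^2(Q_T)$, then $E(w)$ is absolutely continuous on $[0,T]$, with derivative $\int_\Omega Aw\,\partial_tw$.

**Bounded multipliers (M).** Suppose the functions $a_n$ are uniformly bounded and $a_n\to a$ in $L^2(D)$. By dominated convergence, $a_nh\to ah$ in $L^2(D)$ for each $h\in L^2(D)$. Hence, if $h_n\to h$ strongly (respectively weakly) in $L^2(D)$, then $a_nh_n\to ah$ strongly (respectively weakly). If $a_n\ge c>0$, the same applies to $1/a_n$.

**Lemma 3.**

*(i) If $w\in W$, $0<w<1$ a.e. and $\beta(w)\in H$, then $\|\Delta w\|^2+\|\beta(w)\|^2\le\|Aw\|^2$.*

*(ii) If $0<w_n<1$ a.e., $w_n\to w$ in $L^2(D)$, and $\beta(w_n)$ is bounded in $L^2(D)$, then $0<w<1$ a.e. and $f'(w_n)\rightharpoonup f'(w)$ in $L^2(D)$.*

*Proof.* (i) The Yosida approximations $\beta_\lambda$ are Lipschitz and nondecreasing, with $|\beta_\lambda|\le|\beta|$ and $\beta_\lambda\to\beta$ on $(0,1)$. Thus
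$$-\int_\Omega\Delta w\,\beta(w)=\lim_{\lambda\to0}\int_\Omega\beta_\lambda'(w)|\nabla w|^2\ge0.$$
Now expand $\|Aw\|^2$.

(ii) It suffices to treat subsequences along which $w_n\to w$ a.e. By Fatou's lemma, $\liminf|\beta(w_n)|<\infty$ a.e., so $0<w<1$ a.e. Hence $f'(w_n)\to f'(w)$ a.e. A bounded sequence in $L^2$ that converges a.e. converges weakly to the same limit. ∎

## 4. Proof of Theorem 1

Constants $C$ are independent of $\varepsilon$ and of time. Constants $C_T$ may depend on $T$.

### Step 1. Bounds

Choose $r\in(0,\inf\rho_0]$ such that $f'\le0$ on $(0,r]$, and let $y=(r-\rho_\varepsilon)^+$. Testing (2) with $-y$ gives
$$\frac\delta2\frac d{dt}\|y\|^2+\|\nabla y\|^2=\int_\Omega\big(f'(\rho_\varepsilon)-\mu_\varepsilon\big)y\le0.$$
Since $y(0)=0$, we get $\rho_\varepsilon\ge r$.

Multiplying (1) by $\mu_\varepsilon$ gives $\partial_t\big[(\frac\varepsilon2+\rho_\varepsilon)\mu_\varepsilon^2\big]=\mu_\varepsilon\Delta\mu_\varepsilon$. Therefore
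$$r\|\mu_\varepsilon(t)\|^2+\int_0^t\|\nabla\mu_\varepsilon\|^2\le\tfrac32\|\mu_0\|^2\qquad\text{for all }t\ge0.\tag{5}$$

Write (2) as $\delta\,\partial_t\rho_\varepsilon+A\rho_\varepsilon=\mu_\varepsilon-f_2'(\rho_\varepsilon)$, square both sides, and integrate over $Q_t$. The chain rule, Lemma 3(i) and (5) give
$$\int_0^t\Big(\delta^2\|\partial_t\rho_\varepsilon\|^2+\|\Delta\rho_\varepsilon\|^2+\|\beta(\rho_\varepsilon)\|^2\Big)+2\delta E(\rho_\varepsilon(t))\le2\delta E(\rho_0)+Ct.\tag{6}$$

### Step 2. The limit in (2)

By (5), (6) and a diagonal argument over $T\in\mathbb N$, a subsequence of $(\mu_\varepsilon,\rho_\varepsilon)$ converges weakly star to some $(\mu,\rho)$ in the spaces of (a), for every $T$. The limit satisfies $\mu\ge0$, $r\le\rho\le1$ and $\rho(0)=\rho_0$.

The difference $w=\rho_\varepsilon-\rho$ tends to $0$ weakly in $H^1(Q_T)$, hence strongly in $L^2(Q_T)$ by Rellich's theorem. For $t\le T$,
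$$\frac\delta2\|w(t)\|^2+\int_0^t\|\nabla w\|^2=\int_{Q_t}(\delta\,\partial_tw-\Delta w)\,w\le C_T\|w\|_{L^2(Q_T)}.$$
Thus
$$\rho_\varepsilon\to\rho\quad\text{strongly in }C([0,T];H)\cap L^2(0,T;V).\tag{7}$$
Since $|w|\le1$, convergence also holds in $C([0,T];L^p(\Omega))$ for all $p<\infty$. Lemma 3(ii) gives $\rho<1$ a.e. and $f'(\rho_\varepsilon)\rightharpoonup f'(\rho)$ in $L^2(Q_T)$. So (2) passes to the limit and yields (4).

### Step 3. The limit in (1)

Set
$$s_\varepsilon=\sqrt{\varepsilon+2\rho_\varepsilon},\qquad s=\sqrt{2\rho},\qquad q_\varepsilon=s_\varepsilon/s.$$
Then $r\le q_\varepsilon^2\le3/(2r)$. By (7) and (M),
$$q_\varepsilon\to1\ \text{ in }C([0,T];H),\qquad \frac{\nabla q_\varepsilon}{q_\varepsilon}=\frac{\nabla\rho_\varepsilon}{\varepsilon+2\rho_\varepsilon}-\frac{\nabla\rho}{2\rho}\to0\ \text{ in }L^2(Q_T).\tag{8}$$

The functions $\mu_\varepsilon,\rho_\varepsilon,\rho$ belong to $H^1(0,T;H)$. They are therefore absolutely continuous in $t$ for a.e. $x$, and ordinary calculus applies. Equation (1) says that $\partial_t(s_\varepsilon\mu_\varepsilon)=\Delta\mu_\varepsilon/s_\varepsilon$. Also $\partial_ts=\partial_t\rho/s$. The product rule for $s\cdot(s_\varepsilon\mu_\varepsilon)=2\rho q_\varepsilon\mu_\varepsilon$ gives
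$$\boxed{\ 2\,\partial_t(\rho\,q_\varepsilon\mu_\varepsilon)=q_\varepsilon\mu_\varepsilon\,\partial_t\rho+q_\varepsilon^{-1}\Delta\mu_\varepsilon.\ }\tag{9}$$

Both terms on the right belong to $L^1(Q_T)$. Multiply by $v\in C^1(\overline\Omega)$ and integrate over $Q_t$. Since $v/q_\varepsilon\in L^2(0,T;V)$ and $\mu_\varepsilon\in L^2(0,T;W)$, Green's formula gives
$$2\int_\Omega(\rho q_\varepsilon\mu_\varepsilon)(t)\,v=2\int_\Omega\rho_0q_\varepsilon(0)\mu_0v+\int_{Q_t}\mu_\varepsilon\,(q_\varepsilon v\,\partial_t\rho)-\int_{Q_t}\nabla\mu_\varepsilon\cdot\nabla\frac v{q_\varepsilon}.\tag{10}$$
By (8) and (M),
$$q_\varepsilon v\,\partial_t\rho\to v\,\partial_t\rho\quad\text{and}\quad\nabla(v/q_\varepsilon)\to\nabla v\qquad\text{strongly in }L^2(Q_T).$$
Hence weak convergence of $\mu_\varepsilon$ in $L^2(0,T;V)$ is enough to pass to the limit on the right of (10), for every $t$.

On the left, $(\rho q_\varepsilon\mu_\varepsilon)(t)$ is bounded in $H$ uniformly in $t$ and $\varepsilon$, and $C^1(\overline\Omega)$ is dense in $H$. So $(\rho q_\varepsilon\mu_\varepsilon)(t)$ has a weak limit $m(t)$ in $H$ for every $t$. By dominated convergence, $m$ is also the weak limit in $L^2(Q_T)$, and that limit is $\rho\mu$ by (M). After changing $\mu$ on a null set of times, we thus have $m(t)=\rho(t)\mu(t)$ for all $t$. We obtain
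$$2\int_\Omega(\rho\mu)(t)\,v=2\int_\Omega\rho_0\mu_0v+\int_{Q_t}\big(\mu\,\partial_t\rho\,v-\nabla\mu\cdot\nabla v\big)\tag{11}$$
for all $t\ge0$ and $v\in C^1(\overline\Omega)$. Dividing $(\rho q_\varepsilon\mu_\varepsilon)(t)$ by $(\rho q_\varepsilon)(t)$ and using (M), we also get
$$\mu_\varepsilon(t)\rightharpoonup\mu(t)\ \text{ in }H\qquad\text{for every }t\ge0.\tag{12}$$

### Step 4. Reading off the remaining claims

Identity (11) is the integrated form of (3). Indeed, define
$$\langle G,v\rangle=\int_\Omega(\mu\,\partial_t\rho\,v-\nabla\mu\cdot\nabla v),\qquad v\in V.$$
Hölder's inequality and $V\subset L^6(\Omega)$ give
$$\|G\|_{V^*}\le C\|\mu\|_{L^3(\Omega)}\|\partial_t\rho\|+\|\nabla\mu\|,\qquad \|\mu\|_{L^3(\Omega)}\le C\|\mu\|^{1/2}\|\mu\|_V^{1/2}\in L^4(0,T).$$
So $G\in L^{4/3}(0,T;V^*)$. By density of $C^1(\overline\Omega)$ in $V$, (11) says that $2(\rho\mu)(t)=2\rho_0\mu_0+\int_0^tG$ in $V^*$. This gives $\mu\rho\in W^{1,4/3}(0,T;V^*)$, equation (3) and the initial condition. Parts (a) and (b) are proved.

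It remains to prove the strong convergence of $\mu_\varepsilon$, which has not been used so far. The embedding $H\subset V^*$ is compact, being the adjoint of $V\subset H$. By (12) and (5), $\|\mu_\varepsilon(t)-\mu(t)\|_{V^*}$ tends to $0$ for every $t$ and is uniformly bounded. By dominated convergence,
$$\|\mu_\varepsilon-\mu\|_{L^2(Q_T)}^2\le\|\mu_\varepsilon-\mu\|_{L^2(0,T;V^*)}\,\|\mu_\varepsilon-\mu\|_{L^2(0,T;V)}\to0.$$
This completes the proof of Theorem 1. ∎

**Remark.** In [1] the topology of convergence is specified in the course of the proof. Part (c) contains every convergence of $\mu_\varepsilon$ and $\rho_\varepsilon$ obtained there. The auxiliary convergences of $u_\varepsilon=(\varepsilon+2\rho_\varepsilon)\mu_\varepsilon$ are not needed here, but they follow too. By (c) and (M), $u_\varepsilon\to2\rho\mu$ in $L^2(Q_T)$. Since $u_\varepsilon$ is bounded in $L^2(0,T;L^6(\Omega))$, it converges in $L^2(0,T;L^p(\Omega))$ for $p<6$. Hölder's inequality, applied to
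$$\partial_tu_\varepsilon=\Delta\mu_\varepsilon+\mu_\varepsilon\partial_t\rho_\varepsilon,\qquad \nabla u_\varepsilon=(\varepsilon+2\rho_\varepsilon)\nabla\mu_\varepsilon+2\mu_\varepsilon\nabla\rho_\varepsilon,$$
shows that $u_\varepsilon$ is bounded, and hence weakly convergent, in $W^{1,4/3}(0,T;V^*)\cap L^2(0,T;W^{1,3/2}(\Omega))$.

## 5. Proof of Theorem 2

**Continuity and bounds.** By (5) and (12), $\mu(t)\ge0$ and $\|\mu(t)\|\le C$ for every $t$. Together with (11), this bound shows that $\rho\mu$ is weakly continuous in $H$. We have $\rho\in C([0,\infty);V)$ by Section 3, and $\rho\ge r$. So $\mu$ is weakly continuous in $H$ by (M).

Test (4) with $\partial_t\rho$ and use (11) with $v=1$:
$$\delta\int_0^t\|\partial_t\rho\|^2+\Big[E(\rho)+\int_\Omega f_2(\rho)\Big]_0^t=\int_{Q_t}\mu\,\partial_t\rho=2\Big[\int_\Omega\rho\mu\Big]_0^t\le C.$$
Thus $\rho$ is bounded in $V$, and weak limit points exist. This estimate and (5) also show that
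$$d:=\|\partial_t\rho\|^2+\|\nabla\mu\|^2\in L^1(0,\infty).$$

**Limit points are steady states.** Let $t_n\to\infty$ and $(\mu(t_n),\rho(t_n))\rightharpoonup(\mu_\omega,\rho_\omega)$ in $H\times V$. Then $d_n:=\int_{t_n}^{t_n+1}d\to0$. The inequality $d\le d_n$ holds on a subset of $(t_n,t_n+1)$ of positive measure. Choose a time $\tau_n$ in this subset at which (4) holds, with $\mu(\tau_n)\in V$, $\rho(\tau_n)\in W$, $0<\rho(\tau_n)<1$ a.e. and $\beta(\rho(\tau_n))\in H$.

The Cauchy–Schwarz inequality and (11) give, for $v\in C^1(\overline\Omega)$,
$$\|\rho(\tau_n)-\rho(t_n)\|\le\sqrt{d_n},\qquad \Big|\int_\Omega\big((\rho\mu)(\tau_n)-(\rho\mu)(t_n)\big)v\Big|\le C\|v\|_{C^1}\sqrt{d_n}.\tag{13}$$
By Rellich's theorem and the first inequality, both $\rho(t_n)$ and $\rho(\tau_n)$ tend to $\rho_\omega$ in $H$. In particular $\rho_\omega\ge r$.

The sequence $\mu(\tau_n)$ is bounded in $H$ and $\|\nabla\mu(\tau_n)\|\to0$. By Poincaré's inequality, a subsequence converges in $H$ to a constant $c\ge0$. The second inequality in (13) now gives $\rho_\omega c=\rho_\omega\mu_\omega$, so $\mu_\omega=c$.

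Finally, (4) at time $\tau_n$ reads
$$-\Delta\rho(\tau_n)+f'(\rho(\tau_n))=\mu(\tau_n)-\delta\,\partial_t\rho(\tau_n),$$
and the right side tends to $c$ in $H$. So $A\rho(\tau_n)$ is bounded in $H$. By Lemma 3(i), $\rho(\tau_n)$ is bounded in $W$ and $\beta(\rho(\tau_n))$ is bounded in $H$. Hence $\rho(\tau_n)\rightharpoonup\rho_\omega$ in $W$. By Lemma 3(ii), $0<\rho_\omega<1$ a.e. and $f'(\rho(\tau_n))\rightharpoonup f'(\rho_\omega)$ in $H$. Passing to the limit gives $-\Delta\rho_\omega+f'(\rho_\omega)=\mu_\omega$. ∎
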